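# A short counting proof of the commutator covering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the commutators of a group $G$ are covered by $k$ translates of the set of elements having at most $n$ conjugates. Detomi, Morigi and Shumyatsky proved that $G'$ then contains a characteristic subgroup $B$ with $[G':B]$ and $|B'|$ bounded in terms of $k$ and $n$. We give a short proof by double counting. The only result we quote is Schur's theorem.

## 1. Introduction

Groups may be infinite. A quantity is *$(k,n)$-bounded* if it is finite and bounded above by a function of $k$ and $n$ alone. For a group $G$, put $B_n=\{x\in G: |x^G|\le n\}$.

**Theorem** (Detomi–Morigi–Shumyatsky [3, Theorem 1.1]). *Suppose that every commutator of $G$ lies in $SB_n$, where $S\subseteq G$ and $|S|\le k$. Then $G$ has a characteristic subgroup $B\le G'$ such that $[G':B]$ is $k$-bounded and $|B'|$ is $(k,n)$-bounded.*

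**Previous work.** B. H. Neumann [6] proved that $G'$ is finite if $G=B_n$, and Wiegold [8] gave an explicit bound. Dierings and Shumyatsky [4] proved that $|G''|$ is $n$-bounded if all commutators lie in $B_n$. Eberhard and Shumyatsky [5] introduced the covering condition and showed that it yields a subgroup $T$ with $[G:T]$ and $|\gamma_4(T)|$ bounded. Under the same condition, [2, Theorem 1.2] gives a subgroup of bounded index in $\gamma_3(G)$ whose derived subgroup has bounded order.

The only earlier proof of the Theorem that I know is the one in [3]. It is an induction on $|S|$ with the theorem of [4] as its base case. The inductive step imposes four additional assumptions and chooses a commutator with an extremal conjugacy class. It then runs a second induction, on the index of certain "special" subgroups, through a sequence of quotients of $G$.

**What is new.** The proof below needs neither induction, no extremal commutator and no special subgroups, and it does not use [4]. We define a set $X$ of commutators, put $B=\langle X\rangle$, and directly count the elements $[a,b]$ with $a,b\in X$. There are at most $k^2m(m!)^2$ of them, where $m=n^{4k}$, and Schur's theorem then bounds $|B'|$. The same counting lemma proves Neumann's theorem. It also proves the theorem of [4] in a few lines, with any group word in place of the commutator (Remark 2).

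**Ideas taken from earlier work.** As in [3], we generate $B$ by commutators with small conjugacy classes and bound $[G':B]$ by applying Neumann's theorem to $G/B$. Our subgroups $H_g$ play the role of the subgroups $C_G^*(g)$ there. The principle that a map has few values if each value is taken often, checked one variable at a time, is used in [5, Section 5] to obtain the covering condition in finite groups. Here we apply it to the double commutators $[[x,y],b]$. Lemma 2 below is a standard consequence of Schur's theorem.

## 2. Two lemmas

Write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $\|x\|=|x^G|$. We have
$$\|xy\|\le\|x\|\,\|y\|,\qquad \|x^{-1}\|=\|x^y\|=\|x\|,$$
and
$$[ux,g]=[u,g]^x\,[x,g],\qquad [g,ux]=[g,x]\,[g,u]^x. \tag{1}$$
In particular,
$$[za,b]=[a,b]\quad\text{whenever } z \text{ commutes with } b. \tag{2}$$
For fixed $a$, the commutator $[a,b]=a^{-1}a^b$ takes at most $\|a\|$ values.

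We use **Schur's theorem**: if $[K:Z(K)]\le q$, then $|K'|$ is $q$-bounded (see [7, 10.1.4] and its proof).

**Lemma 1.** *Let $A_x$ $(x\in G)$ be sets of size at most $r$. Suppose that whenever $c\in A_x$, there is a subgroup $H\le G$ of index at most $t$, possibly depending on $c$ and $x$, such that $c\in A_{hx}$ for all $h\in H$. Then $\left|\bigcup_x A_x\right|\le tr$.*

*Proof.* Let $c_1,\dots,c_p$ be distinct elements of the union. For each $i$ choose a coset $H_ix_i$ with $[G:H_i]\le t$ such that $c_i\in A_x$ for all $x\in H_ix_i$. Let $T$ be a right transversal of $H_1\cap\dots\cap H_p$ in $G$. Then $T$ is finite, and $H_ix_i$ contains exactly $|T|/[G:H_i]$ elements of $T$. Counting the pairs $(i,x)$ with $x\in T$ and $c_i\in A_x$ gives $p|T|/t\le r|T|$. Hence $p\le tr$. ∎

**Lemma 2.** *Let $X\subseteq G$ be a union of conjugacy classes, each of size at most $m$. If the set $\{[a,b]:a,b\in X\}$ has at most $r$ elements, then $|\langle X\rangle'|$ is $(m,r)$-bounded.*

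*Proof.* These commutators generate a normal subgroup modulo which $\langle X\rangle$ is abelian, so they generate $\langle X\rangle'$. Choose one expression $[a,b]$ with $a,b\in X$ for each of them, and let $K$ be generated by the at most $2r$ elements of $X$ that occur. Then $K'=\langle X\rangle'$. The centre of $K$ is the intersection of the centralizers in $K$ of these generators, so $[K:Z(K)]\le m^{2r}$. Apply Schur's theorem. ∎

**Corollary 3** (Neumann's theorem). *If all conjugacy classes of $G$ have size at most $k$, then $|G'|$ is $k$-bounded.*

*Proof.* Let $A_x=\{[x,b]:b\in G\}$, so that $|A_x|\le k$. By (2), the hypothesis of Lemma 1 holds for $c=[x,b]$ with $H=C_G(b)$. So $G$ has at most $k^2$ commutators. Apply Lemma 2 with $X=G$. ∎

## 3. Proof of the Theorem

Call $c,d\in G$ *close* if $\|c^{-1}d\|\le n^2$, or equivalently $\|dc^{-1}\|\le n^2$. This relation is symmetric, and any two elements of the same set $sB_n$ are close.

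Form the graph whose vertices are the commutators of $G$, two being adjacent if they are close. Let $X$ be the connected component of $1$, and put
$$B=\langle X\rangle\le G',\qquad m=n^{4k}.$$
Automorphisms of $G$ preserve the graph and fix $1$, so they preserve $X$. Thus $X$ is a union of conjugacy classes, and $B$ is characteristic in $G$.

**Step 1.** *We have $\|a\|\le m$ for all $a\in X$.*

Take a shortest path $1=c_0,c_1,\dots,c_l=a$. Two of its vertices that lie in the same set $sB_n$ are adjacent, so they must be consecutive on the path. Hence each $sB_n$ contains at most two of its vertices, and $l<2k$. Therefore
$$\|a\|\le\prod_{i=1}^{l}\|c_{i-1}^{-1}c_i\|\le n^{2l}\le m.$$

**Step 2.** *For each $g\in G$ there is a subgroup $H_g$ of index at most $k$ such that, for all $u\in H_g$ and $x\in G$,*
$$[ux,g]\in X\iff[x,g]\in X,\qquad [g,ux]\in X\iff[g,x]\in X. \tag{3}$$

Let $H_g$ be the set of all $u$ for which (3) holds for every $x$. This is a subgroup, because it is the common stabilizer of the sets $\{x:[x,g]\in X\}$ and $\{x:[g,x]\in X\}$ under left multiplication.

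If $\|[u,g]\|\le n^2$, then $u\in H_g$. Indeed, for every $x$, (1) shows that $[ux,g]$ is close to $[x,g]$ and that $[g,ux]$ is close to $[g,x]$.

Among any $k+1$ elements of $G$ there are two, say $x$ and $ux$, such that $[x,g]$ and $[ux,g]$ lie in the same set $sB_n$. These commutators are close, so $\|[u,g]\|\le n^2$ by (1), and $u\in H_g$. Thus $H_g$ has at most $k$ right cosets.

**Step 3.** *The index $[G':B]$ is $k$-bounded.*

Taking $x=1$ in (3) gives $[u,g]\in B$ for all $u\in H_g$. So every element of $G/B$ has a centralizer of index at most $k$. Apply Corollary 3 to $G/B$.

**Step 4.** *The order of $B'$ is $(k,n)$-bounded.*

For $x,y\in G$ put
$$A_{x,y}=\begin{cases}\{\,[[x,y],b]: b\in X\,\}&\text{if }[x,y]\in X,\\ \varnothing&\text{otherwise.}\end{cases}$$
The union of these sets is $\{[a,b]:a,b\in X\}$. By Step 1, each of them has at most $m$ elements.

Suppose that $c\in A_{x,y}$, so that $[x,y]\in X$ and $c=[[x,y],b]$ for some $b\in X$. Let $N$ be the kernel of the conjugation action of $G$ on $b^G$. It is a normal subgroup that centralizes $b$, and its index is at most $m!$ by Step 1.

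Let $u\in N\cap H_y$ and $v\in N\cap H_x$. The commutators $[ux,y]$ and $[x,vy]$ lie in $X$ by (3). They also lie in the coset $N[x,y]$, since $N$ is normal. By (2), $[[ux,y],b]=[[x,vy],b]=c$. Thus
$$c\in A_{ux,y}\ \text{ for all } u\in N\cap H_y,\qquad c\in A_{x,vy}\ \text{ for all } v\in N\cap H_x. \tag{4}$$
Both subgroups in (4) have index at most $t=k\cdot m!$ in $G$.

Now apply Lemma 1 twice. For fixed $y$, the first half of (4) shows that the lemma applies to the family $(A_{x,y})_{x\in G}$. So the set $U_y=\bigcup_xA_{x,y}$ has at most $tm$ elements. The second half of (4) shows that the lemma applies to the family $(U_y)_{y\in G}$. So
$$\bigl|\{[a,b]:a,b\in X\}\bigr|=\Bigl|\bigcup_yU_y\Bigr|\le t^2m.$$
By Lemma 2, $|B'|$ is $(k,n)$-bounded. This proves the Theorem. ∎

## 4. Two remarks

Neither remark is needed for the proof above.

**Remark 1.** Our subgroup $B$, like the one constructed in [3], is characteristic in $G$. It can be enlarged to a subgroup that is characteristic even in $G'$ and still satisfies the conclusion of the Theorem.

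Put $q=[G':B]$ and $r=|B'|$. Let $Y$ be the set of elements of $G'$ that have at most $qr$ conjugates in $G'$. Then $B\subseteq Y$, so $B^*=\langle Y\rangle$ is a characteristic subgroup of $G'$ of index at most $q$. Since $|B^*/B|\le q$, each element of $B^*$ is a product of an element of $B$ and at most $q-1$ elements of $Y$. It therefore has at most $(qr)^q$ conjugates in $B^*$. By Corollary 3, $|(B^*)'|$ is $(k,n)$-bounded.

**Remark 2.** A single application of Lemma 1 gives the following statement.

*Let $w$ be any group word in $d$ variables. If every $w$-value in $G$ has at most $n$ conjugates, then the derived subgroup of the verbal subgroup $w(G)$ has $(d,n)$-bounded order.*

This was proved in [4] for $w=[x_1,x_2]$ and in [1] for multilinear commutator words.

*Proof.* Let $X$ be the set of $w$-values. For $\mathbf x$ in the direct power $G^d$, put $A_{\mathbf x}=\{[w(\mathbf x),b]:b\in X\}$, a set of size at most $n$. Given $b\in X$, let $N$ be the kernel of the action of $G$ on $b^G$. For $\mathbf h$ in the direct power $N^d$ we have $w(\mathbf h\mathbf x)\in Nw(\mathbf x)$, so $[w(\mathbf h\mathbf x),b]=[w(\mathbf x),b]$ by (2). Since $[G^d:N^d]\le(n!)^d$, Lemma 1 gives $|\{[a,b]:a,b\in X\}|\le n(n!)^d$. Apply Lemma 2. ∎
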